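\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The multiplicity theorem for $\theta$--groups]{A short proof of the multiplicity theorem for $\theta$--group harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

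\begin{abstract}
We prove Wallach's multiplicity formula for the harmonics of an arbitrary
$\theta$--group, starting from textbook results. The main step is a Taylor
series argument showing that the Weyl group is generated by complex
reflections.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to give a short, self-contained proof of Wallach's extension
\cite{Wallach} of the Kostant--Rallis multiplicity theorem \cite{KR} to
Vinberg's $\theta$--groups. The statement is as follows. Let $\theta$ be an
automorphism of finite order $m$ of a complex semisimple Lie algebra $\fg$.
Let $V$ be its eigenspace for a primitive $m$--th root of unity and let
$H\subset GL(V)$ be the connected group defined by $\fg^{\theta}$. Fix a Cartan
subspace $\fa\subset V$. Write $M$ for its centralizer in $H$ and $\fn$ for the
space of nilpotent elements of $V$ that commute with it. If $\cH$ is the space
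of harmonics in the algebra $\cO(V)$ of polynomials on $V$, then
\[
\dim\Hom_{H}(U,\cH)=\dim\Hom_{M}(U,\cO(\fn))
\]
for every irreducible regular $H$--module $U$. On the way we prove the other
two general results of \cite{Wallach}: the freeness theorem
$\cO(V)\cong\cO(V)^{H}\otimes\cH$, and Vinberg's theorem \cite{Vinberg} that
the Weyl group $W$ of $\fa$ is generated by complex reflections.

The proof in \cite{Wallach} has two halves. In the first, Vinberg's results on
the quotient map $V\rightarrow V/\!/H$ and the dimension of its fibers are
quoted and combined with a theorem of Panyushev \cite{Panyushev}, which rests
on simple connectedness and the Shephard--Todd theorem. This shows that $W$ is a
reflection group, and freeness follows (see also \cite{DK} and \cite{PV}). In
the second half a generic fiber is shown to be reduced, smooth and isomorphic
to $H\times_{M}\fn$, after a choice of $\fa$ made with the Kempf--Ness theorem.
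The shortest alternative that we know keeps the first half and replaces the
second by Luna's slice theorem \cite{Luna}; compare \cite{Schwarz} and
\cite[Section 4]{KS}.

We shorten both halves. For the first, take a homogeneous polynomial on $\fa$
that is fixed by the reflections in $W$. Away from a subset of $\fa$ of
codimension at least two, it extends locally to an $H$--invariant holomorphic
function on $V$. The derivatives of high order of this extension are
homogeneous of negative degree along $\fa$, so they vanish by Hartogs' theorem.
Hence the extension is a polynomial, and the polynomial we started with is
fixed by all of $W$. For the second half we write down the regular functions on
an open subset of $V$ and specialize at a free orbit of the finite group $W$.
Neither half needs anything about the dimension, orbit structure, reducedness
or smoothness of the fibers of $V\rightarrow V/\!/H$. The theorems of
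Panyushev, Kempf--Ness and Luna are not used, and no theorem of \cite{Vinberg}
or \cite{Wallach} is assumed. Apart from basic Lie theory and algebraic
geometry we quote only the three classical facts listed at the start of Section
\ref{reflections}.

The part that we believe to be new is the proof of Theorem \ref{criterion}. Its
mechanism is related to the algebraicity of formal functions along a linear
subspace of projective space \cite{HM}. The structure theory and the
restriction theorem in Section \ref{structure} are due to Vinberg, and our
proofs adapt the classical ones for the adjoint representation (compare also
\cite{LR}). The dimension count that gives freeness is the one in
\cite[Lemma 12.4.11]{GW} and \cite{Wallach}. The idea of computing the
harmonics by giving the invariants generic values is Kostant's \cite{Kostant}.

In Section \ref{structure} we parametrize an open subset of $V$ and deduce the
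restriction theorem. Section \ref{reflections} contains the Taylor series
argument. Freeness and the multiplicity formula are proved in Section
\ref{main}, and Section \ref{example} works out a small example with
$\fn\neq0$.

\section{Definitions and the restriction theorem}\label{structure}

Let $\fg$ be a complex semisimple Lie algebra, $\theta$ an automorphism of
order $m<\infty$ and $\zeta$ a primitive $m$--th root of unity. The
$\zeta^{j}$--eigenspaces $\fg_{j}$ of $\theta$ grade $\fg$ by $\mathbb{Z}/m$.
Put $V=\fg_{1}$, and let $H$ be the restriction to $V$ of the connected
subgroup of $\mathrm{Aut}(\fg)$ with Lie algebra $\ad\fg_{0}$. It is a
connected reductive algebraic group, and following \cite{Wallach} we call
$(H,V)$ a \emph{Vinberg pair}. We write $\cO(X)$ for the regular functions on a
variety $X$, with groups acting by $(gf)(x)=f(g^{-1}x)$, and we put
$J=\cO(V)^{H}$. Topological terms refer to the usual topology unless we say
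otherwise.

By uniqueness of the Jordan decomposition, the semisimple and nilpotent parts
$v_{s},v_{n}$ of an element $v\in V$ lie in $V$. A \emph{Cartan subspace} is a
subspace of $V$ that is maximal among those consisting of commuting semisimple
elements. Fix one, $\fa$. Let $N$ and $M$ be its normalizer and its pointwise
stabilizer in $H$, and put $W=N/M\subset GL(\fa)$. Let $\fz$ be the centralizer
of $\fa$ in $\fg$ and $\Sigma$ the set of nonzero weights of $\fa$ on $\fg$. We
begin with four observations.\smallskip

\noindent1. \emph{$\Sigma$ spans $\fa^{\ast}$ and $W$ is finite.} The first
assertion holds because $\fg$ has trivial center. The second follows because
$W$ permutes $\Sigma$.\smallskip

\noindent2. \emph{The nilpotent elements of $\fz\cap V$ form a subspace $\fn$,
the semisimple ones form $\fa$, and $\fz\cap V=\fa\oplus\fn$.} Indeed, $\fz$ is
a Levi subalgebra, so $\fz=\fc\oplus\fs$, where the center $\fc$ consists of
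semisimple elements and $\fs=[\fz,\fz]$ is semisimple. Both summands are
$\theta$--stable. By maximality every semisimple element of $\fz\cap V$ lies in
$\fa$. Thus $\fc\cap V=\fa$, and if $x\in\fs\cap V$ then
$x_{s}\in\fs\cap\fa=0$. The assertions follow, with $\fn=\fs\cap V$.\smallskip

\noindent3. \emph{If $f\in J$, $g\in H$, $h\in\fa$ and $x\in\fn$ then
$f(g(h+x))=f(h)$.} The Jacobson--Morozov theorem gives $y\in\fs$ with
$[y,x]=x$, and we may replace $y$ by its component in $\fs\cap\fg_{0}$. Then
$e^{t\ad y}(h+x)=h+e^{t}x$, which tends to $h$ as
$t\rightarrow-\infty$.\smallskip

Let $\Delta(v)$ be the coefficient of $t^{\dim\fz}$ in $\det(t+\ad v)$. Then
$\Delta\in J$ and $\Delta(v)=\Delta(v_{s})$, and $\Delta|_{\fa}$ is the product
of the elements of $\Sigma$, taken with their multiplicities. Set
\[
V'=\{v\in V\mid\Delta(v)\neq0\},\qquad\fa'=\fa\cap V'\neq\emptyset.
\]

\noindent4. \emph{If $h\in\fa'$ then the centralizer of $h$ is $\fz$, and $\fa$
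is the only Cartan subspace containing $h$.} The first assertion holds because
no element of $\Sigma$ vanishes at $h$. The second then follows from
2.\smallskip

Let $N$ act on $Z=H\times\fa'\times\fn$ by $n(g,h,x)=(gn^{-1},nh,nx)$.

\begin{lemma}\label{cover}
The map $\mu:Z\rightarrow V'$, $\mu(g,h,x)=g(h+x)$, is a surjective submersion
whose fibers are the $N$--orbits.
\end{lemma}

\begin{proof}
For $h\in\fa'$ and $x\in\fn$, the eigenvalues of $\ad(h+x)$ on $\fg/\fz$ are
the nonzero numbers $\lambda(h)$, $\lambda\in\Sigma$. So this operator is
invertible. Since it raises degrees by one, we get
\[
V=[\fg_{0},h+x]+\fa+\fn.
\]
This says that $\mu$ is a submersion at $(1,h,x)$, hence everywhere by
equivariance. In particular its image contains a nonempty Zariski open subset
of $V$.

The same holds for the map built from any other Cartan subspace $\fb$, so the
two images meet. Taking semisimple parts we find $g\in H$ such that $g\fb$
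meets $\fa'$, and then $g\fb=\fa$ by 4. Now let $v\in V'$. Since $v_{s}$ lies
in some Cartan subspace, we may conjugate $v$ so that $v_{s}\in\fa$. Then
$v_{s}\in\fa'$, and $v_{n}\in\fn$ by 4. Thus $\mu$ is surjective.

Clearly $\mu$ is constant on $N$--orbits. If $g(h+x)=g_{1}(h_{1}+x_{1})$ and
$n=g_{1}^{-1}g$, then $nh=h_{1}$ and $nx=x_{1}$ by the Jordan decomposition,
and $n\in N$ by 4.
\end{proof}

Recall that a rational function on $V$ that is bounded near a point is regular
there. (If it is $p/q$ in lowest terms, then each zero of $q$ is a limit of
points at which $q=0$ and $p\neq0$.) Define
\[
E=\{F\in\cO(H\times\fn)\mid F(gk,x)=F(g,kx)\text{ for }k\in M\}.
\]
The action of $N$ on $H\times\fn$ gives an action of $W$ on $E$. It commutes
with the action of $H$ by left translation in the first variable.

\begin{proposition}\label{functions}
Pullback by $\mu$ is an isomorphism
\[
\cO(V')\cong(\cO(\fa')\otimes E)^{W}
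\]
of modules for $H$ and for $J$. On the right $H$ acts on $E$, and $f\in J$ acts
on $\cO(\fa')$ as multiplication by $f|_{\fa'}$.
\end{proposition}

\begin{proof}
The right side is $\cO(Z)^{N}$. By Lemma \ref{cover}, each of its elements is
$u\circ\mu$ for a unique continuous function $u$ on $V'$. The graph of $u$ is
the image of $Z$ under a morphism, so it is irreducible and constructible, and
it projects bijectively onto $V'$. An injective dominant morphism of complex
varieties is birational, so $u$ is rational. Being continuous, $u$ is regular
on $V'$. The assertion about $H$ is clear and the one about $J$ is 3.
\end{proof}

\begin{corollary}\label{restriction}
Restriction to $\fa$ is an isomorphism $J\rightarrow\cO(\fa)^{W}$.
\end{corollary}

\begin{proof}
It is injective by 3 and the density of $V'=\mu(Z)$. Given
$\phi\in\cO(\fa)^{W}$, the proposition yields an $H$--invariant $f\in\cO(V')$
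with $f(g(h+x))=\phi(h)$. If $v=g(h+x)$ stays in a bounded subset of $V$, then
the eigenvalues $\lambda(h)$ of $\ad v$ are bounded. By 1, $h$ is bounded, and
hence so is $f(v)$. Therefore $f$ is regular on all of $V$.
\end{proof}

\section{Complex reflections, Taylor series and Vinberg's theorem}\label{reflections}

A \emph{complex reflection} is a linear map of finite order whose fixed space
is a hyperplane. The following facts hold for any finite dimensional complex
vector space $\fa$ and any finite group $W\subset GL(\fa)$.\smallskip

\noindent a) The points of the affine variety $\fa/W$ defined by $\cO(\fa)^{W}$
are the $W$--orbits, and the map $\fa\rightarrow\fa/W$ is open. A function on
an open subset of $\fa/W$ is holomorphic if its pullback is holomorphic
\cite{Cartan}.\smallskip

\noindent b) (Hartogs) A holomorphic function on the complement of finitely
many subspaces of codimension at least two extends holomorphically to $\fa$
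\cite[Chapter 7, \S1]{GR}.\smallskip

\noindent c) (Chevalley) If $W$ is generated by complex reflections, then
$\cO(\fa)$ has a basis over $\cO(\fa)^{W}$ consisting of $|W|$ homogeneous
elements \cite{Chevalley}, \cite[Chapter V, \S5.2]{Bourbaki}.\smallskip

The next result does not involve $\fg$.

\begin{theorem}\label{criterion}
Let $H\subset GL(V)$ be a connected algebraic group, $\fa\subset V$ a subspace
and $W\subset GL(\fa)$ a finite group. If restriction is an isomorphism of
$\cO(V)^{H}$ onto $\cO(\fa)^{W}$, then $W$ is generated by complex reflections.
\end{theorem}

\begin{proof}
By hypothesis the quotient map $\fa\rightarrow\fa/W$ extends to an
$H$--invariant morphism $\pi:V\rightarrow\fa/W$, whose coordinates are
homogeneous generators of $\cO(V)^{H}$. Let $W_{0}$ be the subgroup generated
by the complex reflections in $W$, and put
\[
\Omega=\{a\in\fa\mid wa\neq a\text{ for all }w\in W\setminus W_{0}\}.
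\]
This is the complement of finitely many subspaces of codimension at least two.
It is covered by open sets $D$ such that $wD\cap D=\emptyset$ for all
$w\in W\setminus W_{0}$. Call such sets \emph{small}.

Let $\phi\in\cO(\fa)^{W_{0}}$ be homogeneous of degree $d$. If $D$ is small,
then $\phi|_{D}$ is constant on the fibers of $\pi|_{D}$, so it descends to a
function on the open set $\pi(D)$. That function is holomorphic by a), because
its pullback to $wD$ is $\phi\circ w^{-1}$ for each $w\in W$. Composing it with
$\pi$ gives an $H$--invariant holomorphic function $F_{D}$ on the open
neighborhood $\pi^{-1}(\pi(D))$ of $D$ in $V$. Explicitly,
\[
F_{D}(v)=\phi(b)\quad\text{whenever }b\in D\text{ and }\pi(b)=\pi(v).
\]
From this formula we read off that $F_{D}$ extends $F_{D_{1}}$ if
$D_{1}\subset D$, and that $F_{tD}(tv)=t^{d}F_{D}(v)$ for $t\in\C^{\times}$.

Let $\partial$ be any partial derivative of order $k>d$ in linear coordinates
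on $V$. For $a\in\Omega$ choose a small $D$ containing $a$ and set
\[
c(a)=(\partial F_{D})(a).
\]
Passing to the intersection of two choices of $D$ shows that $c$ is well
defined. It is holomorphic on $\Omega$, and
\[
c(a)=t^{k-d}c(ta),\qquad t\in\C^{\times}.
\]
By b) it is bounded near $0$. Letting $t\rightarrow0$ gives $c=0$.

Now fix a small $D$ and $a\in D$. We have shown that the Taylor series of
$F_{D}$ at $a$ terminates, so $F_{D}$ agrees near $a$ with some $F\in\cO(V)$.
The identity $F(gv)=F(v)$ holds near $(1,a)$. Since $H$ is connected, it holds
on all of $H\times V$. Likewise $F|_{\fa}=\phi$ near $a$, and hence on all of
$\fa$. Thus $\phi$ is the restriction of an $H$--invariant, so it is fixed by
$W$.

Therefore $\cO(\fa)^{W_{0}}=\cO(\fa)^{W}$, and by a) the two groups have the
same orbits. Looking at a point with trivial stabilizer in $W$ we get
$W_{0}=W$.
\end{proof}

Together with Corollary \ref{restriction} this proves Vinberg's theorem.

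\begin{corollary}\label{vinberg}
The Weyl group $W$ of a Vinberg pair is generated by complex reflections.
\end{corollary}

\section{The Kostant--Rallis theorems for a Vinberg pair}\label{main}

We return to the notation of Section \ref{structure}. Let $J_{+}$ be the ideal
of invariants that vanish at $0$. The space $\cH$ of \emph{harmonics} is the
orthogonal complement of $J_{+}\cO(V)$, degree by degree, for an inner product
invariant under a maximal compact subgroup of $H$. We use only that it is a
graded $H$--stable complement to $J_{+}\cO(V)$ in $\cO(V)$.

\subsection{Freeness over the invariants}

\begin{proposition}\label{free}
Multiplication $J\otimes\cH\rightarrow\cO(V)$ is bijective.
\end{proposition}

\begin{proof}
Choose a linear complement $Q$ to $\fa$ in $V$, so that
$\cO(V)=\cO(\fa)\otimes\cO(Q)$. By Corollary \ref{vinberg} and c) there is a
graded subspace $\cA$ with $\cO(\fa)=\cO(\fa)^{W}\otimes\cA$. Consider the
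multiplication map
\[
J\otimes\cA\otimes\cO(Q)\rightarrow\cO(V).
\]
By Corollary \ref{restriction}, every homogeneous polynomial is congruent to an
element of $J\cA$ of the same degree modulo the ideal of $\fa$, which is
generated by $Q^{\ast}$. So the map is surjective, by induction on the degree.
By the same corollary the two sides have equal dimension in each degree, so it
is bijective.

It follows that $\cH\cong\cO(V)/J_{+}\cO(V)\cong\cA\otimes\cO(Q)$ as graded
spaces. Thus $J\otimes\cH$ and $\cO(V)$ also have equal dimension in each
degree. Finally $\cO(V)=\cH+J_{+}\cO(V)$ gives $\cO(V)=J\cH$, again by
induction on the degree.
\end{proof}

\subsection{The multiplicities}

We can now prove the main theorem of \cite{Wallach}.

\begin{theorem}\label{multiplicity}
The $H$--modules $\cH$ and $E$ are isomorphic. For every irreducible regular
$H$--module $U$,
\[
\dim\Hom_{H}(U,\cH)=\dim\Hom_{M}(U,\cO(\fn)).
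\]
\end{theorem}

For the pairs called tame in \cite{Wallach} this takes the form found by
Kostant and Rallis.

\begin{corollary}
If $\fn=0$ then $\dim\Hom_{H}(U,\cH)=\dim\Hom_{M}(U,\C)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{multiplicity}]
Choose $h\in\fa'$ with trivial stabilizer in $W$ and let
$\fm=\{f\in J\mid f(h)=0\}$. For a $J$--module $X$ write
$\overline{X}=X/\fm X$. Since $\Delta$ acts on $\overline{X}$ by the nonzero
scalar $\Delta(h)$, inverting $\Delta$ does not change $\overline{X}$. Hence
\[
\overline{\cO(V')}=\overline{\cO(V)}\cong\cH,\qquad
\overline{\cO(\fa')}=\overline{\cO(\fa)}\cong\cO(Wh).
\]
The first isomorphism comes from Proposition \ref{free}. The second is
restriction to the finite set $Wh$. It is surjective, and both sides have
dimension $|W|$, by c) and the choice of $h$.

Averaging over $W$ is $J$--linear, so taking $W$--invariants commutes with
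reduction modulo $\fm$. Proposition \ref{functions} therefore gives
isomorphisms of $H$--modules
\[
\cH\cong(\cO(Wh)\otimes E)^{W}\cong E.
\]
The last one is evaluation at $h$: an equivariant map from the free orbit $Wh$
to $E$ is determined by its value at $h$, and that value is arbitrary.

It remains to apply Frobenius reciprocity. The map
\[
\Hom_{H}(U,E)\rightarrow\Hom_{M}(U,\cO(\fn)),\qquad T\mapsto\tau,
\]
defined by $(\tau u)(x)=(Tu)(1,x)$ is bijective, with inverse given by
$(Tu)(g,x)=(\tau(g^{-1}u))(x)$.
\end{proof}

\section{An example for A$_{4}$}\label{example}

The examples in \cite{Wallach} have $\fn=0$. The following one shows the role
of $\fn$. Let $\fg=\mathfrak{sl}(5,\C)$ and $m=3$, and let $\theta$ be
conjugation by $\mathrm{diag}(1,\zeta,\zeta,\zeta^{2},\zeta^{2})$. Then $V$
consists of the triples $(u,X,\xi)$ formed by a column, a square matrix and a
row, each of size two. The group $H=GL(2,\C)\times GL(2,\C)$ acts by
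\[
(g_{1},g_{2})(u,X,\xi)=(g_{1}u,\;g_{2}Xg_{1}^{-1},\;\xi g_{2}^{-1}).
\]
The element $h=(e_{1},E_{11},e_{1}^{T})$ permutes three basis vectors of
$\C^{5}$ cyclically and kills the other two. It is semisimple, and its
centralizer in $V$ is spanned by $h$ and the nilpotent element
$x=(0,E_{22},0)$. So we may take $\fa=\C h$, and then $\fn=\C x$. The group $M$
consists of the pairs $(\mathrm{diag}(1,s),\mathrm{diag}(1,t))$, and it acts on
the homogeneous polynomials of degree $k$ on $\fn$ by $(s/t)^{k}$.

Let $F^{p,q}$ be the irreducible $GL(2,\C)$--module of highest weight $(p,q)$,
$p\geq q$. The weights of $\mathrm{diag}(1,s)$ on it are
$s^{q},s^{q+1},\ldots,s^{p}$, each occurring once. By Theorem
\ref{multiplicity}, the multiplicity of $F^{p_{1},q_{1}}\otimes F^{p_{2},q_{2}}$
in $\cH$ is
\[
\#\{k\in\mathbb{Z}_{\geq0}\mid q_{1}\leq k\leq p_{1},\ q_{2}\leq-k\leq p_{2}\}.
\]
For instance $F^{1,0}\otimes F^{0,-1}$ occurs twice, although its space of
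$M$--fixed vectors has dimension one.

\end{document}
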